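\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,bm}
\usepackage[totalwidth=14cm,totalheight=24cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\PSL{\mathrm{PSL}}
\def\GL{\mathrm{GL}}
\def\U{\mathrm{U}_1}
\def\Rep{\mathrm{Rep}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Pic{\mathrm{Pic}}
\def\Pol{\mathrm{Pol}}
\def\Jac{\mathrm{Jac}}
\def\hol{\mathrm{hol}}
\def\rot{\mathrm{rot}}
\def\Eu{\mathrm{eu}}
\def\ii{\mathrm{i}}
\def\M{\mathcal{M}}
\def\Mb{\overline{\mathcal{M}}}
\def\Ncal{\mathcal{N}}
\def\Ocal{\mathcal{O}}
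\def\Co{\bm{c}}
\def\Cb{\overline{\bm{c}}}
\def\pa{\partial}
\def\git{/\!/}

\begin{document}

\title[Representations in $\PSL_2(\RR)$ with Euler number zero]{Relative representation spaces of punctured surface groups in $\PSL_2(\RR)$: the case of Euler number zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the space of reductive representations of a punctured surface group in $\PSL_2(\RR)$ with Euler number zero and with given conjugacy classes at the punctures, for every genus and every choice of classes. This is the case left out by Mondello's theorem, and the answer is of a different kind. If all classes are hyperbolic, the space is homotopy equivalent to the complement of a bouquet of circles in a compact torus, with one circle for each nonempty set of boundary components that carries less than half of the total length. In genus zero it is homeomorphic to an affine variety of Hulek-Verrill type. The proofs use parabolic Higgs bundles and polygons in Minkowski space.
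\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.2cm}

\section{Introduction}

A homomorphism from the fundamental group of an oriented surface to $G=\PSL_2(\RR)$ has an Euler number, and spaces of such homomorphisms are usually studied one Euler number at a time. The value zero is special, as it is the only one taken by reducible representations.

\subsection{Closed surfaces}
Let $S$ be a closed oriented surface of genus $g\geq 2$. Goldman \cite{goldman:components} proved that the space of conjugacy classes of representations $\pi_1(S)\to G$ has one connected component for each integer Euler number $e$ with $|e|\leq 2g-2$. Using Higgs bundles, Hitchin \cite{hitchin} identified the components with $e\neq0$ as vector bundles over symmetric products of $S$. The component with $e=0$ is singular. It is a well-known consequence of the same theory that it retracts onto the Jacobian of $S$.

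\subsection{Surfaces with punctures}
Now let $S$ have any genus, let $\dot S=S\setminus\{p_1,\dots,p_n\}$, and choose conjugacy classes $\Co=(c_1,\dots,c_n)$ in $G$. We write $\Rep(\Co)_e$ for the space of classes of reductive representations of $\pi_1(\dot S)$ with Euler number $e$ and with monodromy about $p_i$ in $c_i$. We write $\Rep(\Cb)_e$ if this monodromy is only required to lie in the closure of $c_i$.

\subsubsection{Nonzero Euler number}
Extending work of Boden-Yokogawa \cite{BY} and Nasatyr-Steer \cite{NS}, Mondello \cite{mondello} determined these spaces for all $\Co$ and all $e\neq0$. If nonempty, $\Rep(\Cb)_e$ is an affine bundle over a symmetric product of $S\setminus P_{hyp}$, where $P_{hyp}$ is the set of punctures with hyperbolic class, and $\Rep(\Co)_e$ is an explicit connected open subset. In particular, the topology does not depend on the translation lengths of the hyperbolic classes.

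The hypothesis $e\neq0$ enters twice. It forces the relevant Higgs bundles to be stable, and it makes the residue conditions at the punctures linearly independent. Both properties can fail for $e=0$.

\subsubsection{Euler number zero}
Here the known results are of two sorts. When only the type of each boundary monodromy is prescribed, connected components were counted by Goldman \cite{goldman:components}, Ryu-Yang \cite{RY} and Kim-Wan \cite{KW}. When the classes are prescribed, the topology was determined through trace coordinates for the smallest surfaces: by Goldman \cite{goldman:torus} for the one-holed torus and by Benedetto-Goldman \cite{BG} for the four-holed sphere. We know of no description for larger surfaces with hyperbolic boundary monodromy.

\subsubsection{Polygons in Minkowski space}
Spaces of polygons in $\RR^{2,1}$ with timelike edges were studied by Foth \cite{foth}, and were related to real parabolic Higgs bundles on the sphere by Biswas, Florentino, Godinho and Mandini \cite{BFGM}. Godinho-Mandini \cite{GM} found a similar relation for null edges. We use a version of this idea that allows spacelike edges.

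\subsubsection{Content of the paper}
The precise statements are in Section \ref{sec:rep}. Informally, we obtain:
\begin{itemize}
\item[(1)] an explicit model for the homeomorphism type of $\Rep(\Cb)_0$ and of $\Rep(\Co)_0$, for all $g$, $n$ and $\Co$, singular cases included (Theorem \ref{thm:homeo}); together with \cite{mondello}, this covers every Euler number;
\item[(2)] the homotopy type of $\Rep(\Cb)_0$ and of the corresponding space of homomorphisms, again for all $g$, $n$ and $\Co$ (Theorem \ref{thm:homotopy} and Corollary \ref{cor:hom});
\item[(3)] the homotopy type of $\Rep(\Co)_0$ when all classes are unipotent, and when they are hyperbolic or unipotent with generic lengths (Theorem \ref{thm:homotopy});
\item[(4)] the list of cases in which $\Rep(\Co)_0$ is empty or disconnected (Corollary \ref{cor:components}).
\end{itemize}
When hyperbolic and unipotent classes occur together and the lengths are not generic, we have the model (1) and a reduction to genus zero (Proposition \ref{prop:reduction}), but no closed formula for the homotopy type. Remark \ref{rmk:convention} discusses non-reductive representations.

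The contrast with the case $e\neq0$ is sharpest for hyperbolic boundary monodromy.

\begin{corollary}[Hyperbolic boundary monodromy]\label{cor:intro}
Let $n\geq1$ and let each $c_i$ be hyperbolic of translation length $\ell_i$. Put $N=2g+n-1$, and let $\sigma$ be the number of nonempty subsets $I\subset\{1,\dots,n\}$ with $\sum_{i\in I}\ell_i<\sum_{i\notin I}\ell_i$.
\begin{itemize}
\item[(a)] $\Rep(\Co)_0$ is homotopy equivalent to the complement of a bouquet of $\sigma$ circles in an $N$-dimensional torus.
\item[(b)] If $n\geq3$, its integral homology is free and its Poincar\'e polynomial is
\[
(1+t)^N-t^N-(n-1)t^{N-1}+(\sigma-n+1)t^{N-2}.
\]
\item[(c)] If $g=0$, it is homeomorphic to
\[
\Big\{x\in(\CC^*)^n\ \Big|\ \sum_{i}\ell_ix_i=0,\ \sum_{i}\frac{\ell_i}{x_i}=0\Big\}\Big/\CC^*.
\]
\end{itemize}
\end{corollary}

For generic lengths $\sigma=2^{n-1}-1$. Hence, for $n\geq3$, the Betti number $b_{N-2}$ exceeds $\binom N2$ and $\Rep(\Co)_0$ is not homotopy equivalent to any symmetric product of $\dot S$. This Betti number drops by one for each partition of the punctures into two parts of equal total length.

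The variety in (c) is the complexification of the space of planar polygons with sides $\ell_i$. For $n=6$ it is the open part of a Hulek-Verrill Calabi-Yau threefold \cite{HV}. For $n=4$ and generic lengths it is an elliptic curve with six punctures, in agreement with the three-holed torus found in \cite{BG} modulo $\mathrm{PGL}_2(\RR)$.

\subsection{Structure of the paper}
Section \ref{sec:rep} defines the representation spaces and states the main theorems. Section \ref{sec:higgs} introduces a moduli space of parabolic Higgs bundles and computes its topology. Section \ref{sec:corr} shows that this moduli space is homeomorphic to the representation space and derives the corollaries.

\subsection{Notation}
The surface $S$ is closed, connected and oriented, of genus $g\geq0$. We identify $P=\{p_1,\dots,p_n\}$, $n\geq 0$, with its set of indices. The group $\Gamma=\pi_1(\dot S)$ acts on the universal cover $\tilde S$ of $\dot S$, and $\gamma_i\in\Gamma$ turns once counterclockwise about $p_i$. A puncture with trivial class can be filled in, so we assume that no $c_i$ is trivial. Accordingly, we do not assume $\chi(\dot S)<0$ unless we say so.

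We write $\ii=\sqrt{-1}$ and $\TT^m=(\RR/2\pi\ZZ)^m$. The symbol $\simeq$ denotes homotopy equivalence. Ranks of bundles are complex ranks, and $\Sym^m$ is empty for $m<0$.

\subsubsection{Convention}
The group $G$ acts on the hyperbolic plane $\HH$, and $\U\subset G$ is the group of rotations about a point $o$. A unipotent element is {\it positive} if it is conjugate to the map $w\mapsto w+1$ of the upper half-plane, and {\it negative} if its inverse is positive. Split $P=P_{hyp}\sqcup P_{ell}\sqcup P_+\sqcup P_-$ according to the type of $c_i$, and set
\[
h=\#P_{hyp},\qquad s_\pm=\#P_\pm,\qquad P'=P_{hyp}\cup P_+,\qquad P''=P_{hyp}\cup P_-.
\]
For $i\in P_{hyp}$, let $\ell_i$ be the translation length of $c_i$. For $i\in P_\pm$ it is convenient to put $\ell_i=1$. For $i\in P_{ell}$, let $2\pi r_i\in(0,2\pi)$ be the rotation angle of $c_i$, and put $r_i=0$ at the other punctures.

A subset $I\subseteq P_{hyp}$ is {\it short}, {\it median} or {\it long} if $\sum_{I}\ell_i-\sum_{P_{hyp}\setminus I}\ell_i$ is negative, zero or positive. We call $\Co$ {\it resonant} if a median subset exists; this includes the case $h=0$.

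\section{Representation spaces and their topology}\label{sec:rep}

\subsection{Representation spaces}
Quotients by non-compact groups are controlled by the following result. We apply it to $G\cong\mathrm{SO}_0(2,1)$ and to $\GL_g(\CC)$.

\begin{theorem}[Minimal vectors; Neeman \cite{neeman}, Richardson-Slodowy \cite{RS}]\label{thm:RS}
Let $\mathsf H$ be a connected real reductive group acting algebraically and linearly on a Euclidean space, with image closed under transposition, and let $\mathsf K$ be the maximal compact subgroup that acts orthogonally. Let $X$ be a closed invariant subset, and let $X^{\min}$ be the set of vectors of $X$ that have minimal norm in their orbit.

Then every orbit closure in $X$ contains exactly one closed orbit, the resulting quotient $X\git\mathsf H$ is Hausdorff, and $X^{\min}/\mathsf K\to X\git\mathsf H$ is a homeomorphism. Moreover, $X$ deformation retracts onto $X^{\min}$ by a homotopy that moves each vector inside the closure of its orbit.
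\end{theorem}

Let $\rot:\tilde G\to\RR$ be the rotation number on the universal cover of $G$. It is continuous and invariant under conjugation. Following \cite{BIW,mondello}, for $n>0$ the {\it Euler number} of $\rho:\Gamma\to G$ is
\[
\Eu(\rho)=-\sum_i\rot\,\tilde\rho(\gamma_i),
\]
where $\tilde\rho:\Gamma\to\tilde G$ is any lift. For $n=0$ it is the usual Euler number.

Let $\Hom(\Cb)_0$ be the space of homomorphisms $\rho:\Gamma\to G$ with $\Eu(\rho)=0$ and $\rho(\gamma_i)\in\overline{c_i}$ for all $i$. Through the adjoint representation it is a closed semialgebraic subset of a linear representation of $G$. The orbit of $\rho$ is closed if and only if $\rho$ is {\it reductive}, which means that $\rho$ fixes either no point or at least two points of $\pa\HH$.

\begin{definition}
We set $\Rep(\Cb)_0=\Hom(\Cb)_0\git G$. The subspace $\Rep(\Co)_0$ consists of the classes of reductive $\rho$ with $\rho(\gamma_i)\in c_i$ for all $i$.
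\end{definition}

The two spaces coincide if no class is unipotent.

\begin{remark}\label{rmk:convention}
In \cite{mondello} the relative representation space is the Hausdorffization of the space of all orbits. For $\Cb$ this is always our space. For $\Co$ a difference can arise only if some class is unipotent and some representation with $\rho(\gamma_i)\in c_i$ fixes a point of $\pa\HH$. This forces $P_{ell}=\emptyset$ and, by taking derivatives at the fixed point, $\Co$ resonant. In that case our $\Rep(\Co)_0$ is the irreducible locus. The remaining representations are not reductive, and we record them only through their images in $\Rep(\Cb)_0\setminus\Rep(\Co)_0$.
\end{remark}

\subsection{Homeomorphism type}
Put $k=\sum_ir_i$. Since $\Eu+k$ is an integer, $\Hom(\Cb)_0$ is empty unless $k\in\ZZ$. {\it We assume $k\in\ZZ$ from now on.}

\begin{notation}
Set
\[
d'=s_++\#P_{ell}-k,\quad d''=s_-+k,\quad m'=2g-2+h+d',\quad m''=2g-2+h+d''.
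\]
Thus $d',d''\geq0$ and $d'+d''=n-h$. Fix a complex structure on $S$, with canonical bundle $K$, and let $J=\Pic^{-k}(S)$. If $n>0$ and $P_{ell}=\emptyset$, define
\[
R'(x)=\sum_{i\in P'}\ell_ix_i,\qquad R''(x)=\sum_{i\in P''}\frac{\ell_i}{x_i},\qquad
\hat V=\{x\in(\CC^*)^n\,|\,R'(x)=R''(x)=0\}.
\]
We identify $T=(\CC^*)^n/\CC^*$ with the slice $\{x_1=1\}$, and we put $V=\hat V/\CC^*\subset T$.
\end{notation}

\begin{theorem}[Homeomorphism type for Euler number zero]\label{thm:homeo}\mbox{}
\begin{itemize}
\item[(a)] $\Rep(\Cb)_0$ is homeomorphic to the space of triples
\[
L\in J,\qquad\phi\in H^0\big(KL(P'+P_{ell})\big),\qquad\psi\in H^0\big(KL^{-1}(P'')\big),
\]
modulo $(\phi,\psi)\sim(\lambda\phi,\lambda^{-1}\psi)$, such that $\phi,\psi$ are both zero or both nonzero and $\phi\psi$ has quadratic residue $-(\ell_i/2\pi)^2$ at each $p_i\in P_{hyp}$. The subspace $\Rep(\Co)_0$ is the locus where $\phi$ has a pole at every point of $P_+$ and $\psi$ has a pole at every point of $P_-$.
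\item[(b)] If $h=0$, the fibers of $\Rep(\Cb)_0\to J$ are cones of complex matrices of rank at most one. Their size is $(g-1+d')\times(g-1+d'')$, except that a vanishing $d'$ or $d''$ is replaced by $1$ over $L=\Ocal_S$. The family is locally trivial away from this exception.
\item[(c)] If $h>0$ and $d''>0$, then $\Rep(\Cb)_0$ is an affine bundle of rank $g-1+d''$ over $\Sym^{m'}(S\setminus P_{hyp})$.
\item[(d)] If $P_{ell}\neq\emptyset$ and $P''\neq\emptyset$, then $\Rep(\Co)_0$ is a bundle over $\Sym^{m'}(S\setminus P')$ with fiber $\CC^{g-1+k}\times(\CC^*)^{s_-}$.
\item[(e)] Let $P_{ell}=\emptyset$ and $P',P''\neq\emptyset$. If $g=0$, then $\Rep(\Co)_0$ is homeomorphic to $V$. If $g>0$, there is a map $\Rep(\Co)_0\to J\times T$ which is an affine bundle of rank $2g-2$ over $(J\setminus\{\Ocal_S\})\times T$. For a neighbourhood $D\cong\CC^g$ of $\Ocal_S$, its restriction over $D\times T$ is the projection to $(z,x)$ of
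\begin{equation}\label{eq:chart}
\big\{(z,x,u',u'')\in\CC^g\times T\times\CC^g\times\CC^g\ \big|\ z\cdot u'=R'(x),\ z\cdot u''=R''(x)\big\}.
\end{equation}
If $P=P_-\neq\emptyset$, the same description holds after removing the locus $\phi=0$, which is $u'=0$ in \eqref{eq:chart}; for $g=0$ nothing is left.
\end{itemize}
\end{theorem}

Conjugation by an orientation-reversing isometry of $\HH$ preserves the condition $\Eu=0$, and exchanges $P_+$ with $P_-$ and $d'$ with $d''$. Up to this {\it mirror symmetry}, cases (b)--(e) describe both $\Rep(\Cb)_0$ and $\Rep(\Co)_0$ for every $\Co$. In (c) and (d) the description of \cite{mondello} persists at $e=0$. The new behaviour is in (e).

\subsection{Homotopy type}
Assume $n>0$ and $P_{ell}=\emptyset$. Let $\hat B\subset\TT^n$ be the union of the subtori
\begin{gather*}
\{\theta\text{ constant on }P'\},\qquad\{\theta\text{ constant on }P''\},\\
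\{\theta\text{ constant on $I$ and constant on }P\setminus I\}\quad\text{for all short }I\subset P_{hyp},
\end{gather*}
where the first (resp. second) is omitted if $P'$ (resp. $P''$) is empty. Let $B$ be the image of $\hat B$ in the quotient $\TT^{n-1}$ of $\TT^n$ by the diagonal circle.

\begin{theorem}[Homotopy type for Euler number zero]\label{thm:homotopy}\mbox{}
\begin{itemize}
\item[(a)] If $h=0$, then $\Rep(\Cb)_0\simeq\TT^{2g}$.
\item[(b)] If $0<h<n$, then $\Rep(\Cb)_0\simeq\TT^{2g+h-1}$ when $d',d''>0$, and $\Rep(\Cb)_0\simeq\TT^{2g+h-1}\setminus\{0\}$ otherwise.
\item[(c)] Let $P_{ell}=\emptyset$ and $P',P''\neq\emptyset$. If $h=n$, or $h=0$, or $\Co$ is not resonant, then
\[
\Rep(\Co)_0\simeq\big(\TT^{2g}\times\TT^{n-1}\big)\setminus\big(\{0\}\times B\big).
\]
\item[(d)] Let $P=P_-\neq\emptyset$ and $g>0$. Let $\Sigma$ be the circle bundle over $\Sym^{2g-2}(S)$ of pairs $(L,\phi)$ with $\phi\in H^0(KL)$ of norm one, and let $\Sigma_0\cong S^{2g-1}$ be its locus $L=\Ocal_S$. Then
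\[
\Rep(\Co)_0\simeq\big(\Sigma\times\TT^{n-1}\big)\setminus\big(\Sigma_0\times\{0\}\big).
\]
\end{itemize}
\end{theorem}

Theorem \ref{thm:homeo}(a) is proved in Section \ref{sec:corr}. All other claims of the two theorems are proved in Section \ref{sec:higgs} for the space of triples.

\section{Parabolic Higgs bundles of degree zero}\label{sec:higgs}

\subsection{The moduli space}
Choose disjoint closed coordinate disks $|\zeta|\leq1$ centered at the punctures, and write $\zeta=e^{2\pi\ii w}$ and $y=\mathrm{Im}\,w$. The punctured disks are the {\it ends} of $\dot S$. We extend $y$ by zero to $\dot S$ and call $S_0=\{y=0\}$ the {\it core}. Fix a conformal metric on $\dot S$ equal to $|dw|^2$ on the ends. Norms of $(1,0)$-forms are normalized by $|dw|=1$.

Let $\kappa:\Gamma\to\U$ be a character, with $\kappa(\gamma_i)=e^{2\pi\ii r}$ and $0\leq r<1$. Denote by $\Omega(\kappa)$ the space of bounded holomorphic $1$-forms $\phi$ on $\tilde S$ with $\gamma^*\phi=\kappa(\gamma)\phi$. On a fixed lift of the $i$-th end, $\phi/dw$ is $\zeta^r$ times a function holomorphic at $\zeta=0$. We put
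\[
\phi_i=\lim_{y\to\infty}\phi/dw,
\]
so that $\phi_i=0$ if $r\neq0$. By the maximum principle, the norm $\|\phi\|=\sup|\phi|$ is attained on the core.

Suppose now that $\kappa(\gamma_i)=e^{2\pi\ii r_i}$ for all $i$. The $\kappa$-equivariant holomorphic functions that are bounded near the punctures are the sections of a line bundle $L$ on $S$, generated at $p_i$ by $\zeta^{r_i}$. It is classical that $\kappa\mapsto L$ identifies the set of these characters with $J=\Pic^{-k}(S)$. Moreover,
\begin{align*}
W'_\kappa&:=H^0\big(KL(P'+P_{ell})\big)=\{\phi\in\Omega(\kappa)\,|\,\phi_i=0\text{ for }i\in P_-\},\\
W''_\kappa&:=H^0\big(KL^{-1}(P'')\big)=\{\psi\in\Omega(\bar\kappa)\,|\,\psi_i=0\text{ for }i\in P_+\}.
\end{align*}
The two line bundles have degrees $m'$ and $m''$. We topologize the triples $(\kappa,\phi,\psi)$ by locally uniform convergence on $\tilde S$. The spaces $W'_\kappa$ and $W''_\kappa$ form vector bundles over any open set of $J$ on which their dimension is constant. By Montel's theorem, the {\it unit triples}, those with $\|\phi\|=\|\psi\|=1$, form a compact set.

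\begin{definition}
$\Mb$ is the space of triples $(\kappa,\phi,\psi)$ with $\kappa\in J$, $\phi\in W'_\kappa$, $\psi\in W''_\kappa$ and
\[
\|\phi\|=\|\psi\|,\qquad\phi_i\psi_i=\ell_i^2\quad\text{for }i\in P_{hyp},
\]
modulo $(\phi,\psi)\sim(\lambda\phi,\lambda^{-1}\psi)$ for $|\lambda|=1$. The open subset $\M$ is defined by $\phi_i\neq0$ for $i\in P_+$ and $\psi_i\neq0$ for $i\in P_-$.
\end{definition}

Where $\phi,\psi\neq0$ we may drop the condition on the norms and divide by $\CC^*$ instead. So $\Mb$ is the space in Theorem \ref{thm:homeo}(a). A triple is the parabolic Higgs bundle $L^{1/2}\oplus L^{-1/2}$ with off-diagonal Higgs field $(\phi,\psi)$, as in \cite{hitchin,mondello}. Here both summands have parabolic degree zero.

\subsection{Cones and bundles over symmetric products}
The following cases need only the Riemann-Roch argument of \cite{mondello}.

\begin{proposition}[Independent residue conditions]\label{prop:easy}
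Claims (b), (c), (d) of Theorem \ref{thm:homeo} and (a), (b) of Theorem \ref{thm:homotopy} hold for $\Mb$ and $\M$.
\end{proposition}
\begin{proof}
If $h=0$, the fiber of $\Mb$ over $\kappa$ is the cone of tensors $\phi\otimes\psi$ in $W'_\kappa\otimes W''_\kappa$, and Riemann-Roch gives the dimensions. Scaling $(\phi,\psi)$ retracts $\Mb$ onto $J\cong\TT^{2g}$.

Let $h>0$ and $d''>0$. The divisor of $\phi$ is a point of $\Sym^{m'}(S\setminus P_{hyp})$, and every such point determines $(L,\phi)$ up to $\CC^*$. Then $\psi$ is subject to the affine equations $\psi_i=\ell_i^2/\phi_i$ for $i\in P_{hyp}$. The bundle $KL^{-1}(P_-)$ has degree $2g-2+d''$, so its $H^1$ vanishes. Hence the equations are independent and define an affine space of dimension $g-1+d''$.

The surface $S\setminus P_{hyp}$ is homotopy equivalent to a bouquet of $2g+h-1$ circles. By \cite{ong}, its $m'$-th symmetric product is homotopy equivalent to the $m'$-skeleton of the standard cell structure on $\TT^{2g+h-1}$. This gives Theorem \ref{thm:homotopy}(b) if $d''>0$. The case $d'>0$ follows by exchanging $\phi$ and $\psi$.

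Finally, let $P_{ell},P''\neq\emptyset$. On $\M$ we have $\psi\neq0$, hence $\phi\neq0$, and the divisor of $\phi$ avoids $P'$. Since $k>0$, we have $H^1(KL^{-1})=0$, so the numbers $\psi_i$ with $i\in P''$ can be prescribed freely. The fiber is therefore $\CC^{g-1+k}\times(\CC^*)^{s_-}$.
\end{proof}

\subsection{Reduction to genus zero}
In the rest of this section $P_{ell}=\emptyset$ and $P''\neq\emptyset$. Then $J$ is the Jacobian, and the residue theorem constrains $\phi$ and $\psi$ exactly when $L$ is trivial. Put $J^*=J\setminus\{\Ocal_S\}$.

\begin{proposition}[Local model at the trivial bundle]\label{prop:chart}
Theorem \ref{thm:homeo}(e) holds for $\M$.
\end{proposition}
\begin{proof}
A triple in $\M$ determines $x\in(\CC^*)^n$ by
\begin{equation}\label{eq:x}
\phi_i=\ell_i\,\epsilon_i(\kappa)x_i\quad(i\in P'),\qquad\psi_i=\frac{\ell_i}{\epsilon_i(\kappa)x_i}\quad(i\in P''),
\end{equation}
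where the continuous functions $\epsilon_i:J\to\U$ will be chosen below. We use the action of $\CC^*$ to arrange $x_1=1$, and obtain a map $\M\to J\times T$.

If $g=0$, take $\epsilon_i=1$. A form with simple poles on the sphere is determined by its residues, whose only constraint is to have sum zero. The claim follows.

Let $g>0$. For $L\in J^*$ we have $H^1(KL^{\pm1})=0$ and $\dim H^0(KL^{\pm1})=g-1$. So \eqref{eq:x} defines an affine bundle of rank $2g-2$ over $J^*\times T$.

Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(K)$. For $z\in\CC^g$ put $\eta_z=\sum_jz_j\bar\omega_j$ and $e_z=\exp\int(\eta_z-\bar\eta_z)$, integrating from a base point of $\tilde S$. The function $e_z$ is equivariant under a unitary character $\kappa_z$, and $z\mapsto\kappa_z$ is a chart of $J$ on a small ball $D$. Choose $\epsilon_i$ to agree on $D$ with the limit of $e_z$ along the chosen lift of the $i$-th end.

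If $\phi\in W'_{\kappa_z}$, then $\phi/e_z$ descends to $\dot S$ and satisfies $d(\phi/e_z)=-\eta_z\wedge\phi/e_z$. By Stokes' theorem,
\[
\sum_{i\in P'}\phi_i/\epsilon_i=z\cdot u',\qquad\text{where }u'_j=\int_S\bar\omega_j\wedge\phi/e_z.
\]
If $P'\neq\emptyset$, this equation defines a hyperplane in $\CC^{P'}\times\CC^g$, of the same dimension as $W'_{\kappa_z}$. The map $\phi\mapsto\big((\phi_i/\epsilon_i)_i,u'\big)$ is injective for $z=0$. So it is an isomorphism onto the hyperplane for all $z\in D$, if $D$ is small. If $P'=\emptyset$, apply this to one auxiliary puncture and ask for the residue there to vanish; we get $W'_{\kappa_z}\cong\{u'\,|\,z\cdot u'=0\}$.

The same argument applies to $\psi$, with $u''_j=-\int\bar\omega_j\wedge e_z\psi$. This gives \eqref{eq:chart} with $z\in D$. Finally, expand $D$ radially onto $\CC^g$ and rescale $u',u''$ by the inverse factor.
\end{proof}

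We will use the {\it gluing lemma} \cite[\S10.7]{may}: a map that respects covers by two open sets is a weak equivalence if it is one on both sets and on their intersection. All spaces to which we apply it have the homotopy type of CW complexes.

\begin{proposition}[Reduction to genus zero]\label{prop:reduction}
Let $g>0$. There are arbitrarily small open neighbourhoods $\Ncal$ of $V$ in $T$ that deformation retract onto $V$ and have the following property.
\begin{itemize}
\item[(a)] If $P'\neq\emptyset$, then $\M\to(J^*\times T)\cup(D\times\Ncal)$ is a homotopy equivalence.
\item[(b)] If $P'=\emptyset$, then $\M\to((\Sigma\setminus\Sigma_0)\times T)\cup(\Sigma_D\times\Ncal)$ is a homotopy equivalence, where $\Sigma_D$ is the part of $\Sigma$ over $D$ and the first component of the map is $(L,\phi/\|\phi\|)$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{eq:chart}, the maps take values in the stated spaces. Over the first open set they are bundles with contractible fibers. By the gluing lemma, it is enough to study the preimage $\M_2$ of the second open set.

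(a) Let $\Ncal$ be an open regular neighbourhood of $V$ in a triangulation of $(T,V)$. The group $\GL_g(\CC)$ acts on the triples $(z,u',u'')$, by the standard representation on $z$ and by its dual on $u',u''$. It preserves $z\cdot u'$ and $z\cdot u''$. The minimal vectors are the zeros of the moment map, that is, the triples with
\[
u'=\lambda'\bar z,\qquad u''=\lambda''\bar z,\qquad|\lambda'|^2+|\lambda''|^2=1.
\]
The retraction of Theorem \ref{thm:RS} preserves the two invariants. Hence $\M_2$ deformation retracts, over $\Ncal$, onto a subspace homeomorphic to
\[
\big\{(z,x)\in\CC^g\times\Ncal\ \big|\ |z|^4=|R'(x)|^2+|R''(x)|^2\big\}.
\]
This is $S^{2g-1}\times\Ncal$ with the spheres over $V$ collapsed to points. The strong deformation retraction of $\Ncal$ onto $V$ lifts to it, by keeping the direction of $z$ fixed. So $\M_2\to D\times\Ncal$ is a homotopy equivalence.

(b) Now $R''$ is a submersion along $V$. So we can take a tubular neighbourhood $\Ncal\cong\{(p,c)\in V\times\CC\,|\,|c|<\varepsilon(p)\}$ on which $R''=c$. Then
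\[
\M_2\cong\big\{(z,u',u'',p)\ \big|\ u'\neq0,\ z\cdot u'=0,\ |z\cdot u''|<\varepsilon(p)\big\}.
\]
Scaling $u''$ to zero retracts this space onto $\RR_+\times\Sigma_D\times V$.
\end{proof}

\subsection{Polygons in Minkowski space}
It remains to understand $V$ and its position inside $T$. The idea is to enlarge $\hat V$ to a space of polygons, whose equations become linear once some angles are fixed. In the next two lemmas we assume that
\begin{equation}\tag{$\star$}\label{eq:star}
h\geq1,\quad\text{and either $h=n$ or $\Co$ is not resonant.}
\end{equation}

Let $\RR^{2,1}=\CC\times\RR$ have the quadratic form $|\xi|^2-t^2$. View $\HH$ as the sheet of the hyperboloid through $o=(0,1)$, and put $\nu(\theta)=(e^{\ii\theta},1)$, with derivative $\dot\nu(\theta)$. Consider the $G$-orbits
\[
O_i=\{t\nu(\theta)+2\ell_i\dot\nu(\theta)\,|\,t\in\RR\}\quad(i\in P_{hyp}),\qquad
O_i=\{t\nu(\theta)\,|\,\pm t>0\}\quad(i\in P_\pm).
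\]
They are one-sheeted hyperboloids and half light cones, and $(\theta,t)$ are global coordinates on each. Define
\[
\Pol=\Big\{X\in\prod_iO_i\ \Big|\ \sum_iX_i=0\Big\},
\]
and let $\theta:\Pol\to\TT^n$ be the angular coordinates. The group $\U$ acts freely on $\hat V$, $\Pol$ and $\TT^n$.

The first lemma is a barycenter argument, in the spirit of the one used by Kapovich-Millson \cite{KM} for Euclidean polygons.

\begin{lemma}[Balanced polygons]\label{lemma:balanced}
Assume \eqref{eq:star}. There is a $\U$-equivariant map $\hat V\to\Pol$ which is a homotopy equivalence, and whose composition with $\theta$ is equivariantly homotopic to $\arg:\hat V\to\TT^n$.
\end{lemma}
\begin{proof}
Parametrize $X_i=(\xi_i,t_i)\in O_i$ by $x_i\in\CC^*$, setting $X_i$ equal to
\[
\ell_i\Big(x_i+\frac1{\bar x_i},\,|x_i|-\frac1{|x_i|}\Big),\qquad\big(x_i,|x_i|\big),\qquad\Big(\frac1{\bar x_i},-\frac1{|x_i|}\Big)
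\]
for $i$ in $P_{hyp}$, $P_+$, $P_-$ respectively. The difference $\arg x_i-\theta_i$ is a continuous function of $t_i$ with values in $[0,\pi]$, which gives the last claim. We have
\[
\sum_i\xi_i=R'+\overline{R''},\qquad\sum_it_i\frac{\xi_i}{|\xi_i|}=R'-\overline{R''}.
\]
Moreover, each $\RR_+$-orbit in $(\CC^*)^n$ contains exactly one point with $\sum t_i=0$. Hence $\hat V\cong\RR_+\times Z$, where
\[
Z=\Big\{X\in\Pol\ \Big|\ \sum_it_i\xi_i/|\xi_i|=0\Big\}.
\]
We must show that $Z\hookrightarrow\Pol$ is a homotopy equivalence.

For $X\in\Pol$, consider the function on $\HH$ given by
\[
\Phi_X(p)=\sum_i\sqrt{\langle X_i,X_i\rangle+\langle X_i,p\rangle^2}.
\]
Its value at $o$ is $\sum|\xi_i|$, which is comparable to the Euclidean norm of $X$ because $|t_i|\leq|\xi_i|$. Its gradient at $o$ is $-\sum t_i\xi_i/|\xi_i|$. So $X\in Z$ if and only if $o$ is a critical point of $\Phi_X$.

For $i\in P_{hyp}$ the $i$-th summand is $2\ell_i$ times the hyperbolic cosine of the distance from the geodesic $X_i^\perp$. For $i\in P_\pm$ it is the exponential of a Busemann function. Thus $\Phi_X$ is convex and real-analytic, and the sublevel sets of the $i$-th summand accumulate on $\pa\HH$ only at null directions orthogonal to $X_i$. There are three cases.
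\begin{itemize}
\item[(1)] No null direction is orthogonal to all $X_i$. Then $\Phi_X$ is proper, so the orbit of $X$ is closed. By analyticity $\Phi_X$ is not constant on any geodesic segment, so it has exactly one critical point.
\item[(2)] Two null directions are orthogonal to all $X_i$. Then the $X_i$ are spacelike and collinear, and the orbit is closed. The critical set is the geodesic $X_1^\perp$, on which the stabilizer of $X$ acts transitively.
\item[(3)] Exactly one null direction is orthogonal to all $X_i$. Then $\Phi_X$ has negative derivative along every geodesic heading to it, and so has no critical point. The orbit is not closed, since on a closed orbit $\sum|\xi_i|$ attains its minimum.
\end{itemize}
In cases (2) and (3), let $\nu(\alpha)$ be orthogonal to all $X_i$. Modulo $\nu(\alpha)$, the vector $X_i$ is $\pm2\ell_i\dot\nu(\alpha)$ for $i\in P_{hyp}$ and zero otherwise. Hence $\Co$ is resonant.

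If $\Co$ is not resonant, only (1) occurs. The critical point depends continuously on $X$, by convexity. Moving it to $o$ by a transvection gives $\Pol\cong\HH\times Z$, and we are done.

If $h=n$, then $\Pol$ is closed in $(\RR^{2,1})^n$ and Theorem \ref{thm:RS} applies. By (1)--(3), the continuous map $Z/\U\to\Pol\git G$ is bijective. It is proper, because the norm of $X\in Z$ is at most a constant times the minimal norm in its orbit. So it is a homeomorphism. It follows that the map
\[
\Pol\to\TT^1\times(\Pol\git G),\qquad X\mapsto(\theta_1,[X]),
\]
restricts to a homeomorphism both on $Z$ and on $\Pol^{\min}$. As $\Pol^{\min}\hookrightarrow\Pol$ is a homotopy equivalence, so is this map, and so is $Z\hookrightarrow\Pol$.
\end{proof}

\begin{lemma}[Angles of a polygon]\label{lemma:angles}
Assume \eqref{eq:star}. Then $\theta$ is a homotopy equivalence from $\Pol$ to $\TT^n\setminus\hat B$.
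\end{lemma}
\begin{proof}
Let $U$ be the image of $\theta$. In the coordinates $t_i$ the fibers of $\theta$ are convex. We first show that $\theta$ has a continuous section on a neighbourhood in $\TT^n$ of each point of $U$. A partition of unity then gives a global section over the open set $U$, and $\Pol\to U$ is a homotopy equivalence.

If at least three of the $\theta_i$ are distinct, the vectors $\nu(\theta_i)$ span $\RR^{2,1}$. A solution of $\sum X_i=0$ then extends to nearby angles by adjusting three of the $t_i$.

Suppose instead that all $\theta_i$ lie in $\{\alpha,\beta\}$, with $\alpha\neq\beta$. Let $\lambda$ be a nonzero linear form that kills $\nu(\alpha)$ and $\nu(\beta)$. Then $\mu=\lambda\circ\nu$ is a trigonometric polynomial of degree one, and we can normalize it so that $\dot\mu(\alpha)=1$ and $\dot\mu(\beta)=-1$. Applying $\lambda$ to $\sum X_i=0$ shows that a polygon with these angles can exist only if $I=\{i\in P_{hyp}\,|\,\theta_i=\alpha\}$ is median. By \eqref{eq:star}, we then have $h=n$.

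Conversely, let $h=n$ and let $I$ be median. Pick $i_0\in I$ and $j_0\notin I$. For nearby angles, define $\lambda$ and $\mu$ as before from the pair $(\theta_{i_0},\theta_{j_0})$, and put
\[
t_i=2\ell_i\,\frac{\pm1-\dot\mu(\theta_i)}{\mu(\theta_i)},
\]
with the sign $+$ exactly for $i\in I$. The zeros of $\mu$ are simple, so $t_i$ extends continuously across them. We have $\lambda(X_i)=\pm2\ell_i$, hence $\sum X_i\in\ker\lambda$. A continuous change of $t_{i_0}$ and $t_{j_0}$ makes this sum vanish. This is the required section.

If $h=n$, there are no sign conditions on the $t_i$, and the discussion shows that $U=\TT^n\setminus\hat B$. The lemma is proved in this case.

Now let $h<n$, so that $\Co$ is not resonant. For fixed angles, the values of $\sum X_i$ form a convex set. If this set contains $0$, then three angles are distinct and the set is open. So a point of $\TT^n$ lies outside $U$ if and only if some linear form $\lambda\neq0$ is non-negative on this set. In terms of $\mu=\lambda\circ\nu$, the condition is
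\[
\mu(\theta_i)=0\ \ (i\in P_{hyp}),\qquad\pm\mu(\theta_i)\geq0\ \ (i\in P_\pm),\qquad\sum_{i\in P_{hyp}}\ell_i\dot\mu(\theta_i)\geq0.
\]
Since $h\geq1$, the function $\mu$ has a zero. After a rotation, it is positive on $(0,\tau)$ and negative on $(\tau,2\pi)$, for some $\tau\in[0,2\pi]$. The extreme values of $\tau$ correspond to a double zero. Therefore the complement $C$ of $U/\U$ in $\TT^{n-1}$ is the union, over the long subsets $I\subseteq P_{hyp}$, of the sets
\[
C_I=\bigcup_{0\leq\tau\leq2\pi}\left\{\theta\ \middle|\
\begin{array}{ll}
\theta_i=0\text{ on }I,&\theta_i=\tau\text{ on }P_{hyp}\setminus I,\\
\theta_i\in[0,\tau]\text{ on }P_+,&\theta_i\in[\tau,2\pi]\text{ on }P_-
\end{array}\right\}.
\]
The values $\tau=0$ and $\tau=2\pi$ give the first two subtori of $B$. Call their union $B_0$.

We claim that the polyhedron $C$ collapses onto $B$. Recall that a PL ball collapses onto any collapsible subpolyhedron of its boundary, because a regular neighbourhood of the latter in the boundary is a ball \cite[Ch.~3]{RoS}. The sets $C_I\setminus B_0$ are disjoint, since on them the angles of the hyperbolic punctures determine $I$. So we can treat them one at a time.

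If $I\neq P_{hyp}$, then $C_I$ is the image of the convex polytope with coordinates $\tau$ and $(\theta_i)_{i\in P_+\cup P_-}$. The part $0<\tau<2\pi$ maps bijectively to $C_I\setminus B_0$. The polytope collapses onto the union of its faces $\tau=0$ and $\tau=2\pi$ with the edge $\{\theta=0\text{ on }P_+,\ \theta=2\pi\text{ on }P_-\}$. This edge maps onto the circle of $B$ attached to the short set $P_{hyp}\setminus I$.

If $I=P_{hyp}$, then $C_I$ is the image of the polytope in $[0,2\pi]^{P_+\cup P_-}$ defined by $\theta_i\leq\theta_j$ for $i\in P_+$ and $j\in P_-$. Its faces $\{\theta=0\text{ on }P_+\}$ and $\{\theta=2\pi\text{ on }P_-\}$ meet in a vertex and map onto $B_0$, and the rest maps bijectively to $C_I\setminus B_0$. The polytope collapses onto the union of these two faces, or equals it if $s_+s_-=0$. The claim follows.

A regular neighbourhood of $C$ in $\TT^{n-1}$ is thus also a regular neighbourhood of $B$ \cite[Ch.~3]{RoS}. The complement of its interior is a deformation retract of both $\TT^{n-1}\setminus C$ and $\TT^{n-1}\setminus B$. Hence $U\hookrightarrow\TT^n\setminus\hat B$ is a homotopy equivalence.
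\end{proof}

\begin{proposition}[Homotopy type without elliptic classes]\label{prop:homotopy}
Claims (c) and (d) of Theorem \ref{thm:homotopy} hold for $\M$.
\end{proposition}
\begin{proof}
We first show that there is a $\U$-equivariant map $\hat V\to\TT^n\setminus\hat B$ which is a homotopy equivalence and is equivariantly homotopic to $\arg$ inside $\TT^n$. Under \eqref{eq:star} this follows from the two lemmas.

Apply it with one hyperbolic class of length $1$, with $s-1$ positive classes and with one negative class. The second equation of $\hat V$ determines the last variable, so $\hat V\cong A_s:=\{x\in(\CC^*)^s\,|\,\sum x_i=0\}$. The complement of $\hat B$ is the product of $\TT^s\setminus\mathrm{diagonal}$ with an open interval. We obtain a map $A_s\to\TT^s\setminus\mathrm{diagonal}$ with the same properties, which recovers a case of Hattori's theorem \cite{hattori}.

If $h=0$, substitute $x_i\mapsto1/\bar x_i$ for $i\in P_-$, which preserves arguments. Then $\hat V$ becomes $A_{s_+}\times A_{s_-}$, while
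\[
\TT^n\setminus\hat B=(\TT^{s_+}\setminus\mathrm{diagonal})\times(\TT^{s_-}\setminus\mathrm{diagonal}).
\]
The first factors are absent if $P=P_-$. So the assertion holds in all cases.

Divide by $\CC^*$ and use the homotopy extension property. We get a homotopy equivalence $\Theta:T\to\TT^{n-1}$ that restricts to a homotopy equivalence $V\to\TT^{n-1}\setminus B$. This settles $g=0$.

For $g>0$, take $\Ncal\subset\Theta^{-1}(\TT^{n-1}\setminus B)$ in Proposition \ref{prop:reduction}. By the gluing lemma,
\[
\mathrm{id}\times\Theta:\ (J^*\times T)\cup(D\times\Ncal)\longrightarrow(J^*\times\TT^{n-1})\cup\big(D\times(\TT^{n-1}\setminus B)\big)
\]
is a homotopy equivalence. Its target is the complement of $\{\Ocal_S\}\times B$ in $J\times\TT^{n-1}$, which proves (c). In (d) we have $B=\{0\}$, and the same argument applies with $\Sigma$ in place of $J$.
\end{proof}

\section{The correspondence and its consequences}\label{sec:corr}

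The correspondence between representations and parabolic Higgs bundles is due to Simpson \cite{simpson}, and for real groups to Biquard, Garc\'ia-Prada and Mundet i Riera \cite{BGM}. We need it as a homeomorphism across the reducible points, and with control of the unipotent classes. In our setting it reduces to a scalar equation, so we give a direct proof. The methods are standard; for related analysis of harmonic maps of infinite energy see \cite{wolf,sagman}.

\subsection{The scalar equation}
For $\phi\in\Omega(\kappa)$ and $\psi\in\Omega(\bar\kappa)$, put $a=|\phi|^2/4$ and $b=|\psi|^2/4$. Consider the equation
\begin{equation}\label{eq:pde}
\Delta v=ae^{2v}-be^{-2v}
\end{equation}
for a real function $v$ on $\dot S$ or on an end. Call $v$ {\it tame} if $v=o(y)$ as $y\to\infty$.

By comparison with $\varepsilon y$, a tame subharmonic function on an end is bounded above by its maximum on the boundary. Hence a tame subharmonic function on $\dot S$ is constant. Apply this to $\max(v^--v^+,0)$, where $v^-$ is a tame subsolution and $v^+$ a tame supersolution of \eqref{eq:pde}. We obtain the {\it comparison principle}: $v^-\leq v^+$ holds on an end if it holds on its boundary, and it always holds on $\dot S$ if $a+b\not\equiv0$.

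\begin{lemma}[Existence and continuity]\label{lemma:pde}
If $\kappa\in J$ and $\|\phi\|=\|\psi\|=t>0$, then \eqref{eq:pde} has a unique tame solution $v$ on $\dot S$. It depends continuously on the triple in the $C^1_{loc}$ topology. As $t\to0$, the forms $e^v\phi$, $e^{-v}\psi$ and $dv$ tend to zero locally uniformly.
\end{lemma}
\begin{proof}
Choose a smooth function $\beta\geq0$ with nonempty compact support such that $t^2\beta\leq a$. The same $\beta$ can be used whenever $(\kappa,\phi/t,\psi/t)$ is close to a given unit triple. Let $\beta_0>0$ be the density, with respect to our metric, of a smooth area form on $S$.

Solving a Poisson equation on $S$ with logarithmic poles, we find a constant $C_0>0$ and a function $Y\geq0$ on $\dot S$ such that $\Delta Y=C_0\beta-\beta_0$ and $Y-y$ extends smoothly over $P$. Then $\beta_0+|dY|^2\geq c$ for some $c>0$. So for $A\geq1$,
\[
\Delta\log(A+Y)\leq\frac{C_0\beta}{A}-\frac{c}{(A+Y)^2}.
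\]
Define $v^+$ by $e^{v^+}=t(A+Y)/\sqrt c$. Then $be^{-2v^+}\leq c/(A+Y)^2$ and $ae^{2v^+}\geq t^4\beta A^2/c$. Hence $v^+$ is a supersolution as soon as $A^3\geq C_0c\,t^{-4}$. Exchanging $\phi$ and $\psi$ gives a subsolution $v^-$.

By comparison $v^-\leq v^+$, and the method of sub- and supersolutions on an exhaustion gives a solution between them. It is the only tame solution, again by comparison. By compactness of the set of unit triples,
\begin{equation}\label{eq:bound}
e^{|v|}\leq Ct\,(1+t^{-4/3}+y)
\end{equation}
with $C$ independent of the triple. Continuity follows from \eqref{eq:bound}, elliptic estimates and uniqueness.

Let $t\to0$. By \eqref{eq:bound}, $e^v|\phi|$ and $e^{-v}|\psi|$ are $O(t^{2/3})$ on compact sets, so $\Delta v\to0$ there. Let $v_{\max}$ and $v_{\min}$ be the extreme values of $v$ on the core. For some $\varepsilon=O(t^{2/3})$ we have $be^{-2v_{\max}}\leq\varepsilon^2$ and $ae^{2v_{\min}}\leq\varepsilon^2$ everywhere. Comparison on the ends then gives
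\[
v_{\min}-\log(1+\varepsilon y)\leq v\leq v_{\max}+\log(1+\varepsilon y).
\]
Suppose that $v_{\max}-v_{\min}$ stays away from $0$ along a sequence. Then $(v-v_{\min})/(v_{\max}-v_{\min})$ subconverges to a bounded nonconstant harmonic function on $\dot S$, which is impossible. So $v-v_{\min}\to0$ locally uniformly, and $dv\to0$ by elliptic estimates.
\end{proof}

\subsection{Harmonic maps and their ends}
Identify $G$ with $\mathrm{PSU}(1,1)$ acting on the disk, with $o=0$. Given $(\kappa,\phi,\psi)$ and $v$, put
\[
\omega=\tfrac12\big(e^v\phi+e^{-v}\bar\psi\big),\qquad
\Xi=\frac12\begin{pmatrix}\pa v-\bar\pa v&\omega\\ \bar\omega&\bar\pa v-\pa v\end{pmatrix}.
\]
The off-diagonal part of $d\Xi+\Xi\wedge\Xi$ vanishes because $\phi$ and $\psi$ are holomorphic. The diagonal part vanishes if and only if \eqref{eq:pde} holds. In that case $\Xi=F^{-1}dF$ for a map $F:\tilde S\to G$, and there is a representation $\rho$ with
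\begin{equation}\label{eq:equiv}
F(\gamma p)=\rho(\gamma)F(p)\kappa(\gamma)^{-1}.
\end{equation}
The map $f=F\cdot o$ is $\rho$-equivariant and harmonic. Its differential in the frame $F$ is $\omega$. With $w=x+\ii y$ on the ends, we have
\[
\Jac(f)=\Delta v,\qquad\phi\psi=\big(|f_x|^2-|f_y|^2-2\ii\langle f_x,f_y\rangle\big)dw^2,
\]
and $|\phi\psi|\leq|df|^2$ everywhere. Replacing $(\phi,\psi,v)$ by $(\lambda\phi,\lambda^{-1}\psi,v-\log|\lambda|)$ only rotates the frame.

The construction can be reversed. Let $f$ be an equivariant harmonic map, and let $v$ be a function on $\dot S$ with $\Delta v=\Jac(f)$. Then $f$ has a frame $F$, unique up to a constant rotation, such that $F^{-1}dF$ has the same diagonal as $\Xi$. This frame satisfies \eqref{eq:equiv} for some unitary character $\kappa$. Harmonicity says that the forms $\phi,\psi$ read off from $\omega$ are holomorphic. All of this applies equally to a single end.

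\begin{lemma}[Monodromy at an end]\label{lemma:end}
Let $\kappa$ be any unitary character, let $\phi,\psi$ be bounded, and let $v$ be a tame solution of \eqref{eq:pde}, all on the $i$-th end. Assume that $\phi_i\psi_i=\ell^2$ with $\ell\geq0$.
\begin{itemize}
\item[(a)] If $\phi_i=\psi_i=0$, then $\rho(\gamma_i)$ is conjugate to the rotation $\kappa(\gamma_i)$.
\item[(b)] If only $\phi_i$ (resp. only $\psi_i$) is nonzero, then $\rho(\gamma_i)$ is positive (resp. negative) unipotent.
\item[(c)] If $\ell>0$, then $\rho(\gamma_i)$ is hyperbolic of translation length $\ell$.
\end{itemize}
In all cases $dv\to0$ and $|f_y|=O(1/y)$. If a $\rho$-equivariant harmonic map on $\tilde S$ has this form on every end, then $\int_{\dot S}\Jac(f)=2\pi\,\Eu(\rho)$.
\end{lemma}
\begin{proof}
We work on $y\geq y_0$ with $y_0$ large, and $M$ denotes a large constant. Since $a$ and $b$ are bounded, $\pm(M+\log y)$ are a supersolution and a subsolution. So $v=O(\log y)$.

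In case (a), $a$ and $b$ decay exponentially, and so do $\omega$ and $\Delta v$.

In case (b), say $\phi_i\neq0$. Then $a$ has a positive limit and $b$ decays exponentially, so $M-\log y$ is also a supersolution. Hence $v=-\log y+O(1)$. It follows that $|\omega^{1,0}|$ is comparable to $1/y$ and that $\omega^{0,1}$ decays exponentially.

In case (c), rescale so that $\phi_i=\psi_i=\ell$. Then $a$ and $b$ are both $\ell^2/4+O(e^{-2\pi y})$. For $u\geq0$ we have $ae^{2u}-be^{-2u}\geq2au+a-b$. So $Me^{-\delta y}$ is a supersolution for small $\delta>0$, and likewise $-Me^{-\delta y}$ is a subsolution. Hence $v$, $\Delta v$ and $\omega-\ell\,dx$ decay exponentially.

In all cases $|f_y|=O(1/y)$ and $\Delta v=O(y^{-2})$. The gradient estimate on disks of radius $y/2$ in the $w$-plane gives $dv=O(\log y/y)$. By \eqref{eq:equiv},
\begin{equation}\label{eq:holonomy}
F(w)^{-1}\rho(\gamma_i)F(w)=\big(F(w)^{-1}F(w+1)\big)\cdot\kappa(\gamma_i).
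\end{equation}
The first factor on the right is obtained by integrating $\Xi$ along a horizontal segment. As $y\to\infty$, it tends to the identity in cases (a) and (b), and to a translation of length $\ell$ in case (c).

In case (c) we have $\kappa(\gamma_i)=1$, and the claim follows. In case (a) the map $f$ converges as $y\to\infty$, so $F(\ii y)$ stays bounded and the claim follows too. In case (b), $f$ is the developing map of a complete hyperbolic end of finite area, that is, of a cusp. It preserves the orientation if $\phi_i\neq0$ and reverses it if $\psi_i\neq0$. This proves (b).

For $n=0$ the last formula is the Chern-Weil formula. For $n>0$, choose a $\rho$-equivariant frame $F^0:\tilde S\to G$ of $f$, which exists because oriented circle bundles on $\dot S$ are trivial. A lift of $F^0$ to $\tilde G$ determines a lift $\tilde\rho$. The upper left entry of $(F^0)^{-1}dF^0$ is $\ii\alpha/2$, where $\alpha$ is a real $1$-form on $\dot S$ and $d\alpha$ is $\Jac(f)$ times the area form.

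On the $i$-th end, $F^0$ is $F$ times the rotation by an angle $\vartheta$, and $\vartheta(w+1)-\vartheta(w)$ is a constant $2\pi\tilde r_i$. Since $dv\to0$, the integrals of $\alpha$ on the horizontal circles tend to $2\pi\tilde r_i$. Formula \eqref{eq:holonomy} holds in $\tilde G$, with the lift of $\kappa(\gamma_i)$ that has rotation number $\tilde r_i$. Letting $y\to\infty$ gives $\rot\,\tilde\rho(\gamma_i)=\tilde r_i$. By Stokes' theorem, $\int\Jac(f)=-2\pi\sum\tilde r_i=2\pi\,\Eu(\rho)$.
\end{proof}

\subsection{The homeomorphism}
To a triple in $\Mb$ we attach the representation $\rho$ of \eqref{eq:equiv}, where $v$ is given by Lemma \ref{lemma:pde}. If $\phi=\psi=0$ we take $v=0$, so that $\rho=\kappa$.

\begin{theorem}[Correspondence for Euler number zero]\label{thm:corr}
This construction is a homeomorphism $\hol:\Mb\to\Rep(\Cb)_0$, and it maps $\M$ onto $\Rep(\Co)_0$.
\end{theorem}
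\begin{proof}
{\it The map is well defined and continuous.} By Lemma \ref{lemma:end}, $\rho(\gamma_i)\in\overline{c_i}$ for all $i$, and $\rho(\gamma_i)\in c_i$ for all $i$ exactly on $\M$. Also $2\pi\,\Eu(\rho)=\int\Delta v=0$, because $dv\to0$. By Lemma \ref{lemma:pde}, the form $\Xi$ depends continuously on the triple, also at $\phi=\psi=0$. Hence so does $[\rho]$.

The representation $\rho$ is reductive. Indeed, suppose that it fixes $\infty$ in the upper half-plane, and let $u=-\log\mathrm{Im}f$. Then $du$ descends to $\dot S$, and $\Delta u=|d\,\mathrm{Re}f|^2/(\mathrm{Im}f)^2$. Since $|f_y|\to0$, the integral of $\Delta u$ is zero. So $\mathrm{Re}f$ is constant, and $\rho$ fixes a second point of $\pa\HH$.

{\it Injectivity.} Let two triples give maps $f_0,f_1$ that are equivariant under the same $\rho$. Their distance is subharmonic and $O(\log y)$, hence constant. Suppose that it is positive. As the curvature is negative, $df_0$ and $df_1$ are then tangent to the geodesic through $f_0$ and $f_1$. So this oriented geodesic is constant and $\rho$-invariant, and the two maps differ by a translation that commutes with $\rho$. We may therefore assume $f_0=f_1$. Then $v_0-v_1$ is tame and harmonic, hence constant, and the frames differ by a constant rotation. The triples are equivalent.

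{\it Comparison maps.} For $\rho\in\Hom(\Cb)_0$ and any $\rho$-equivariant map $f$, put
\[
E_H(f)=\int_{y\leq H}|df|^2-H\sum_{i\in P_{hyp}}\ell_i^2.
\]
This is nondecreasing in $H$, because on a hyperbolic end each horizontal circle has image of length at least $\ell_i$. Choose an equivariant Lipschitz map $f_\rho$ which on the $i$-th end is:
\begin{itemize}
\item constant, if $\rho(\gamma_i)$ is elliptic;
\item a parametrization of the axis by $x$, with speed $\ell_i$, if $\rho(\gamma_i)$ is hyperbolic;
\item the map $\tau x+\ii(1+|\tau|y)$, in a half-plane model in which $\rho(\gamma_i)$ is the translation by $\tau\in\RR$, in the remaining case.
\end{itemize}
The last map has energy $2|\tau|$. Therefore $E_\infty(f_\rho)\leq C$, where $C$ can be taken uniform when $\rho$ ranges in a compact set.

{\it Properness.} By Theorem \ref{thm:RS}, a compact subset of $\Rep(\Cb)_0$ is the image of a compact set of reductive representations. Let $f$ be the harmonic map of a triple with $\rho$ in this set. Energy is convex along the geodesic homotopy from $f$ to $f_\rho$, so
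\[
E_0(f)\leq E_H(f)\leq E_H(f_\rho)+2\int_{y=H}|f_y|\,d(f,f_\rho)\,dx\leq C+O\Big(\frac{\log H}{H}\Big).
\]
Letting $H\to\infty$ gives $\int_{S_0}|\phi\psi|\leq C$. On the compact set of unit triples this integral has a positive lower bound. Hence $\|\phi\|=\|\psi\|$ is bounded, and $\hol$ is proper.

{\it Surjectivity.} Let $\rho\in\Hom(\Cb)_0$ be reductive. If it fixes a point of $\HH$, it comes from a triple $(\kappa,0,0)$. If it acts by translations along a geodesic, it is given by a class in $H^1(S\setminus P_{hyp};\RR)$. This class is represented by $\mathrm{Re}\,\phi$, for a meromorphic form $\phi$ with simple poles on $P_{hyp}$ and $\phi_i=\pm\ell_i$. Then $\rho$ comes from $(1,\phi,\phi)$, with $v=0$.

Otherwise $\rho$ fixes no point of $\HH\cup\pa\HH$. Let $f_H$ minimize the energy among the equivariant maps on $\{y\leq H\}$ that agree with $f_\rho$ on the boundary; see \cite{corlette,KS}. Then $E_{H'}(f_H)\leq C$ for $H'\leq H$. So the energy of each band of height one is bounded, and the Bochner inequality bounds $|df_H|$ uniformly on $\{y\leq H-1\}$. The displacement function of a finite generating set of $\Gamma$ is proper on $\HH$, so the $f_H$ are locally bounded. A subsequence converges to an equivariant harmonic map $f$ with $|df|$ bounded and $E_\infty(f)\leq C$.

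We claim that $\Delta v=\Jac(f)$ has a tame solution far out on each end. The Hopf differential $q=|f_x|^2-|f_y|^2-2\ii\langle f_x,f_y\rangle$ is a bounded holomorphic function of $\zeta$, so it has a limit at the puncture.

On a non-hyperbolic end the energy is finite. Hence $q\to0$, and $\Jac(f)$ is bounded and integrable. Its Green potential on the half-cylinder is $O(1)+O\big(\int\min(y,y')\,|\Jac(f)|\,dx'dy'\big)$, which is $o(y)$.

On a hyperbolic end $\int|f_y|^2$ is finite, so $f_y\to0$ by elliptic estimates. Then $|f_x|^2$ tends to the limit of $q$, which must be $\ell_i^2$ because $E_\infty(f)$ is finite. The function $\frac12\log(|\pa f|/|\bar\pa f|)$ is thus defined for large $y$ and tends to zero. Its Laplacian is $\Jac(f)$. This proves the claim.

The forms $\phi,\psi$ defined on an end by a tame solution have norm at most $e^{o(y)}$. Being holomorphic with unitary monodromy, they are bounded. So Lemma \ref{lemma:end} applies, and $\int\Jac(f)=2\pi\,\Eu(\rho)=0$. Extend the solutions on the ends to a function $v^0$ on $\dot S$. Then $\Delta v^0-\Jac(f)$ has compact support and integral zero. Correcting $v^0$ by a smooth function on $S$, we obtain a tame solution on all of $\dot S$.

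This solution gives a character $\kappa$ and bounded forms $\phi,\psi$. By Lemma \ref{lemma:end}, we have $\kappa\in J$, $\phi\in W'_\kappa$ and $\psi\in W''_\kappa$, and we have seen that $\phi_i\psi_i=\ell_i^2$ on $P_{hyp}$. Neither form is zero, because $f$ is nonconstant and $\int\Jac(f)=0$. So $[\rho]$ lies in the image.

A continuous proper bijection between locally compact Hausdorff spaces is a homeomorphism.
\end{proof}

Together with Propositions \ref{prop:easy}, \ref{prop:chart} and \ref{prop:homotopy}, this proves Theorems \ref{thm:homeo} and \ref{thm:homotopy}.

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Claim (c) is contained in Theorem \ref{thm:homeo}(e). For $h=n$, the set $B$ is the origin together with one circle for each nonempty short subset, and these circles meet only at the origin. So (a) is Theorem \ref{thm:homotopy}(c).

Let $X=\TT^N\setminus B$. By duality $H_j(\TT^N,X)\cong H^{N-j}(B)$. Hence $H_N(X)=0$, the map $H_j(X)\to H_j(\TT^N)$ is an isomorphism for $j\leq N-3$, and there is an exact sequence
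\[
0\to H_{N-1}(X)\to H^1(\TT^N)\to H^1(B)\to H_{N-2}(X)\to H_{N-2}(\TT^N)\to0.
\]
If $n\geq3$, at least $n-1$ singletons are short, so $H_1(B)$ surjects onto $H_1(\TT^{n-1})$. The image of $H^1(\TT^N)$ in $H^1(B)\cong\ZZ^\sigma$ is then a direct summand of rank $n-1$. Claim (b) follows.
\end{proof}

The next result concerns the whole space of homomorphisms, including the non-reductive ones.

\begin{corollary}[Spaces of homomorphisms]\label{cor:hom}
If $h>0$, then $\Hom(\Cb)_0\simeq\TT^1\times\Rep(\Cb)_0$. If $h=0$, then $\Hom(\Cb)_0$ deformation retracts onto its subspace $J\cong\TT^{2g}$ of representations in $\U$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:RS}, we can replace $\Hom(\Cb)_0$ by its set $Q$ of minimal vectors, and $Q/\U\cong\Mb$. If $i\in P_{hyp}$, the attracting fixed point of $\rho(\gamma_i)$ is an equivariant map $Q\to\pa\HH\cong\U$. So $Q\cong\U\times\Mb$.

If $h=0$, then $J\subset Q$ is the fixed locus of $\U$, and $Q\setminus J$ is a principal circle bundle over $\Mb\setminus J$. By scaling, the proper function $t=\|\phi\|$ makes $\Mb\setminus J$ a product with $(0,\infty)$. The same is then true of $Q\setminus J$. Hence $Q$ deformation retracts onto each of the sets $\{t\leq\varepsilon\}$, which form a basis of neighbourhoods of $J$. The pair $(Q,J)$ is semialgebraic, so some neighbourhood of $J$ deformation retracts onto $J$. We conclude by composing the two deformations.
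\end{proof}

Finally, we count components. The inequality $m'\geq0$ below is the inequality $e+k+s_-\leq-\chi(\dot S)$ of \cite{mondello} at $e=0$, and $m''\geq0$ is its mirror image.

\begin{corollary}[Connected components]\label{cor:components}
Assume $\chi(\dot S)<0$ and $k\in\ZZ$. If $P=P_{ell}$, then $\Rep(\Co)_0$ is nonempty and connected. If $P\neq P_{ell}$, it is empty when $\min(m',m'')<0$. Otherwise it is nonempty and connected, with three exceptions:
\begin{itemize}
\item $g=1$, $n=1$ and $c_1$ is unipotent: it is empty;
\item $g=0$, $n=3$, one class is unipotent and the other two are hyperbolic of equal length: it is empty;
\item $g=0$, $n=h=3$ and $\Co$ is not resonant: it consists of two points.
\end{itemize}
\end{corollary}
\begin{proof}
The case $P=P_{ell}$ is Theorem \ref{thm:homotopy}(a). Otherwise $\phi,\psi\neq0$ on $\M$, so the inequalities $m',m''\geq0$ are necessary. Assume that they hold. If $P_{ell}\neq\emptyset$, apply Theorem \ref{thm:homeo}(d), up to mirror symmetry.

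Let $P_{ell}=\emptyset$ and $g>0$. If $P',P''\neq\emptyset$, the space in Proposition \ref{prop:reduction}(a) is nonempty and connected. If $P=P_-$, use Theorem \ref{thm:homotopy}(d). For $g\geq2$ we remove a submanifold of codimension at least two from a connected manifold. For $g=1$ we get $\TT^1\times(\TT^{n-1}\setminus\{0\})$.

Let $P_{ell}=\emptyset$ and $g=0$, so that $\M=V$ and $\#P',\#P''\geq2$. If $h=n$, read $b_0$ from Corollary \ref{cor:intro}(b); for $n=3$ we have $\sigma=3$, or $\sigma=2$ in the resonant case.

If $h<n$, we may assume that there is $j\in P_+$. Eliminate $x_j$ and put $y_i=1/x_i$. Then $\hat V$ is the Zariski open subset of the hyperplane $\sum_{P''}\ell_iy_i=0$ where all $y_i\neq0$ and $\sum_{P'\setminus\{j\}}\ell_i/y_i\neq0$. It is therefore connected, and it is empty only if the poles of the last sum cancel. Two coordinates are proportional on the hyperplane only if they make up $P''$. So cancellation happens exactly when $P'\setminus\{j\}=P''$ consists of two hyperbolic punctures of equal length.
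\end{proof}

\end{document}
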